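\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace*{\fill}$\square$\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cn}{\mathbb C_{\langle n\rangle}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\NN}{\mathcal N}
\newcommand{\TAO}{T\!AO}
\newcommand{\num}[1]{\par\bigskip\noindent{\bf #1}\ \ }
\newcommand{\pf}{\par\medskip{\bf Proof.} }

\begin{document}
\setlength{\baselineskip}{16pt}

\begin{center}
{\LARGE A short proof of Voiculescu's\\[4pt] cyclomorphy theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
{\bf Abstract.} Voiculescu proved that polynomial vector fields are dense
among the infinitesimal trace-preserving deformations of a semicircular
system, and that they exponentiate to automorphism groups of the free group
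factor which preserve the semicircular $C^*$-algebra. We give a short proof
of the whole theorem. Density follows from one identity between creation and
annihilation operators. Exponentiation follows from the Cauchy--Picard
theorem.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Let $s=(s_1,\dots,s_n)$ be a semicircular system generating the free group
factor $L(F(n))$. A tangent vector to the orbit of $s$ under automorphisms
must be orthogonal to all cyclic gradients evaluated at $s$. The main theorem
of Voiculescu's {\it Cyclomorphy} ([8, Theorem 7.12]) is a converse. The
polynomial elements of this orthogonal complement are dense in it, and each
selfadjoint one generates a one-parameter group of automorphisms. The full
statement is Theorem 4.4 below.

Our main simplification concerns density. What has to be shown is that the
cyclic gradients at $s$ form a graded subspace of $n$ copies of the Fock
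space. In [8, 7.2--7.4] this is done by computing gradients. A generating
function gives the difference quotients of Chebyshev polynomials, these give
the cyclic gradients of certain products of Chebyshev polynomials, and an
induction shows that those products suffice. The later papers [9] and [2]
quote the result from [8].

We compute no gradients. Cyclic gradients are the solutions of the equation
$\sum_j[X_j,K_j]=0$ ([7]), and on the Fock space the commutator with $s_j$
factors as
\[
[s_j,\,\cdot\,]=(I-c)(\ell_j-r_j).
\]
Here $\ell_j,r_j$ are the left and right creation operators, and $c$ contracts
the first letter of a word with the last. The factor $I-c$ does not depend on
$j$ and is invertible on polynomials. So it cancels from the equation, and
what remains is homogeneous. The contraction $c$ occurs in the cyclic Fock
space and cyclic Wick products of Mingo and Speicher ([3]). We have not seen
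the factorization used for cyclic gradients before.

Exponentiation is proved in [8] by majorant series, analytic vectors and the
theory of spatial derivations; see [6, \S2] for a recent use of this method.
We solve the equation $Y'=K(Y)$ in the $C^*$-algebra instead, and observe that
the moments of the solution are constant because they are analytic. This
scheme is not new: it is used in [4, \S3] for certain flows of Haar unitaries.
Our version is shorter in two places. Solving the equation for complex time
removes the estimates of iterated derivatives, and the group law removes the
separate proof of surjectivity. It applies to any selfadjoint generators,
algebraically free or not.

There are four sections after this one. Section 1 fixes notation and includes
a proof of the fact we need from [7]. Section 2 is about exponentiation.
Section 3 repeats Voiculescu's short argument on tangent vectors to orbits.
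Section 4 contains the factorization, the density statement and the theorem.
Apart from standard operator theory, we use without proof only the
Cauchy--Picard theorem and the Fock model of a semicircular system.

\section{Preliminaries}

\subsection{Polynomials and vector fields}

Let $\Cn=\C\langle X_1,\dots,X_n\rangle$, with the involution for which
$X_j^*=X_j$. A {\it vector field} is an element $K$ of $\Vect\Cn=(\Cn)^n$, and
$D_K$ is the derivation of $\Cn$ with $D_KX_j=K_j$. Involutions and linear
maps act on $n$-tuples componentwise. A subspace is {\it graded} if it
contains the homogeneous components of its elements.

Give $\Cn$ the scalar product in which the monomials are orthonormal, and put
\[
\ell_jP=X_jP,\qquad r_jP=PX_j .
\]
The adjoint $\ell_j^*$ deletes the first letter of a monomial beginning with
$X_j$ and annihilates all other monomials. The adjoint $r_j^*$ does the same
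with the last letter.

If a linear map $N$ on $\Cn$ strictly lowers degrees (so $N1=0$), then $I-N$
is bijective, since $\sum_m N^m$ is a finite sum on each polynomial.

\subsection{Cyclic gradients and the exact sequence}

The cyclic gradient $\delta=(\delta_1,\dots,\delta_n):\Cn\to\Vect\Cn$ is
defined on a monomial $w$ by
\[
\delta_jw=\sum_{w=uX_jv}vu .
\]
It satisfies $\delta(P^*)=(\delta P)^*$. Define $\theta:\Vect\Cn\to\Cn$ by
\[
\theta K=\sum_j[X_j,K_j]=\sum_j(\ell_j-r_j)K_j .
\]

\medskip\noindent{\bf Lemma} ([7]). {\it We have $\delta\Cn=\Ker\theta$, and
this subspace is graded.}

\pf Both maps are homogeneous, so we may consider vector fields homogeneous of
a fixed degree $k-1\ge0$. The map $VK=\sum_jX_jK_j$ takes these bijectively
onto the homogeneous polynomials of degree $k$. On the latter let $R$ be the
rotation $R(X_jw)=wX_j$. Then
\[
\theta=(I-R)V,\qquad V\delta=I+R+\dots+R^{k-1}.
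\]
Since $R^k=I$, the range of $I+R+\dots+R^{k-1}$ is $\Ker(I-R)$. \qed

\subsection{Trace-preserving vector fields}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$,
and let $Y=(Y_1,\dots,Y_n)$ be a tuple of selfadjoint elements of $M$. Put
\[
\NN(Y)=\Big\{\xi\in L^2(M,\tau)^n\ \Big|\
\sum_j\tau\big(\xi_j(\delta_jP)(Y)\big)=0\ \mbox{ for all }P\in\Cn\Big\}.
\]
Since $\delta(P^*)=(\delta P)^*$, this is the orthogonal complement of
$\{(\delta P)(Y)\mid P\in\Cn\}$, and it is stable under $\xi\mapsto\xi^*$. Its
selfadjoint part $\NN_h(Y)$ is the space written
$(\delta\C^\perp_{\langle n\rangle})(Y)$ in [8].

A vector field $K$ is {\it trace-preserving} at $Y$ if $K(Y)\in\NN(Y)$. The
trace property gives $\tau((D_KP)(Y))=\sum_j\tau(K_j(Y)(\delta_jP)(Y))$, so an
equivalent condition is
\begin{equation}\label{tp}
\tau\big((D_KP)(Y)\big)=0\qquad\mbox{for all }P\in\Cn .
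\end{equation}

\subsection{Semicircular systems}

The Hilbert space completion of $\Cn$ is the full Fock space
$\mathcal T(\C^n)$, with vacuum vector $1$. We use the standard model of a
semicircular system ([10, \S2.6]): $s_j=\ell_j+\ell_j^*$, and
$\tau=\langle\,\cdot\,1,1\rangle$ is a faithful normal tracial state on
$W^*(s)\cong L(F(n))$. Define
\[
\Gamma:\Cn\to\Cn,\qquad \Gamma P=P(s)1 .
\]
Expanding a product of the operators $\ell_j+\ell_j^*$ shows that $\Gamma-I$
lowers degrees. Hence {\it $\Gamma$ is bijective}. We identify
$L^2(W^*(s),\tau)$ with $\mathcal T(\C^n)$ by $a\mapsto a1$, so that $P(s)$
corresponds to $\Gamma P$.

Put $d_j=r_j+r_j^*$. We have $[\ell_i,r_j]=0$, while $[\ell_i^*,r_j]$ is the
projection onto $\C1$ if $i=j$ and is zero otherwise. Taking adjoints gives
$[\ell_i^*,r_j^*]=0$ and $[\ell_i,r_j^*]=-[\ell_i^*,r_j]$, so $[s_i,d_j]=0$.
Therefore $P(s)s_j1=P(s)d_j1=d_jP(s)1$, and we have
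\begin{equation}\label{lr}
\Gamma\ell_j=s_j\Gamma,\qquad \Gamma r_j=d_j\Gamma .
\end{equation}

\section{Exponentiating trace-preserving vector fields}

\num{2.1} Let $(M,\tau)$ and $Y$ be as in 1.3, and let $A=C^*(Y)$ be the unital
$C^*$-algebra generated by $Y$. For $K\in\Vect\Cn$ consider the problem
\begin{equation}\label{ode}
Y'(t)=K(Y(t)),\qquad Y(0)=Y
\end{equation}
in the complex Banach space $A^n$. The map $Z\mapsto K(Z)$ is holomorphic, and
it is bounded and Lipschitz on bounded sets. So Picard's iteration converges
on a disc of complex times, whose radius depends only on $K$ and on a bound
for the initial value. The Cauchy--Picard theorem ([1, ch.~X, \S\S4--5]) thus
takes the following form.

\begin{quote}{\it For every initial value in $A^n$ there is a unique maximal
solution, defined on an open interval $J\subset\R$. It is real-analytic, and if
it is bounded then $J=\R$.}\end{quote}

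By the product rule $\frac d{dt}P(Y(t))=(D_KP)(Y(t))$ for $P\in\Cn$, and hence
\begin{equation}\label{der}
\frac{d^m}{dt^m}P(Y(t))\Big|_{t=0}=(D_K^mP)(Y)\qquad(m\ge0).
\end{equation}

\num{2.2 Lemma.} {\it Let $\varphi$ be a bounded linear functional on $A$ and
let $\lambda\in\C$. If $\varphi((D_KP)(Y))=\lambda\varphi(P(Y))$ for all
$P\in\Cn$, then}
\[
\varphi\big(P(Y(t))\big)=e^{\lambda t}\varphi(P(Y))\qquad(P\in\Cn,\ t\in J).
\]

\pf Both sides are analytic on $J$. By (\ref{der}), both have $m$-th derivative
$\lambda^m\varphi(P(Y))$ at $0$. \qed

\num{2.3 Theorem.} {\it Assume that $Y$ generates $M$ and that $K=K^*$ is
trace-preserving at $Y$. There is a one-parameter group $(\alpha_t)_{t\in\R}$
of $\tau$-preserving automorphisms of $M$ with the following properties.
\begin{enumerate}
\item[\rm a)] $\alpha_t(A)=A$, and $t\mapsto\alpha_t(a)$ is norm-continuous
for $a\in A$.
\item[\rm b)] There is $t_0>0$ such that, with convergence in norm,
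\[
\alpha_t(P(Y))=\sum_{m\ge0}\frac{t^m}{m!}(D_K^mP)(Y)\qquad
(P\in\Cn,\ |t|<t_0).
\]
In particular $D_K^\varepsilon:P(Y)\mapsto(D_KP)(Y)$ is well defined on
$\C\langle Y_1,\dots,Y_n\rangle$, being the norm derivative of $\alpha_t$ at
$t=0$.
\item[\rm c)] The operator $H=-iD_K^\varepsilon$ is essentially selfadjoint in
$L^2(M,\tau)$, and $\exp(it\overline H)$ implements $\alpha_t$.
\end{enumerate}}

\pf Since $K(Z)^*=K(Z^*)$, the path $Y(t)^*$ also solves (\ref{ode}). Thus
$Y(t)$ is selfadjoint. By (\ref{tp}), Lemma 2.2 applies with $\varphi=\tau$ and
$\lambda=0$, and gives
\[
\tau\big(P(Y(t))\big)=\tau(P(Y))\qquad(P\in\Cn,\ t\in J).
\]
As $\tau$ is faithful, $\|a\|=\lim_m\tau((a^*a)^m)^{1/2m}$ for $a\in M$.
Therefore $\|P(Y(t))\|=\|P(Y)\|$. In particular the solution is bounded and
$J=\R$. It also follows that
\[
\alpha_t(P(Y))=P(Y(t))
\]
is well defined and extends to an isometric, unital, $\tau$-preserving
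$*$-homomorphism $\alpha_t:A\to A$.

For fixed $t$, the paths $u\mapsto\alpha_t(Y(u))$ and $u\mapsto Y(t+u)$ solve
the same differential equation with the same initial value, so they coincide.
This says that $\alpha_t\alpha_u=\alpha_{t+u}$. Since $\alpha_0$ is the
identity, the $\alpha_t$ form a group of automorphisms of $A$. Norm-continuity
in $t$ passes from polynomials to $A$ by density.

Each $\alpha_t$ extends from $A$ to a unitary $U_t$ on $L^2(M,\tau)$, with
$U_t1=1$ and $U_taU_t^*=\alpha_t(a)$ for $a\in A$. Conjugation by $U_t$
extends $\alpha_t$ to a $\tau$-preserving automorphism of $M=A''$. This gives
the group and proves a).

The solution $Y(t)$ is holomorphic on a disc $|t|<t_0$, and so is every
$P(Y(t))$. By (\ref{der}), b) is its Taylor expansion.

By b), the selfadjoint generator of the strongly continuous group $(U_t)$
extends $H$. For c) it is therefore enough to show that
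$H\pm i=-i(D_K^\varepsilon\mp1)$ have dense ranges ([5, \S VIII.2]). Let $\xi$
be orthogonal to the range of $D_K^\varepsilon-\lambda$, where $\lambda=\pm1$.
Lemma 2.2 with $\varphi=\langle\,\cdot\,,\xi\rangle$ gives
\[
\langle U_tP(Y),\xi\rangle=e^{\lambda t}\langle P(Y),\xi\rangle\qquad(t\in\R).
\]
The left side is bounded in $t$. Hence $\langle P(Y),\xi\rangle=0$ for all $P$,
and $\xi=0$. \qed

\medskip
As in [8], we write $\alpha_t=\exp(tD_K^\varepsilon)$. For algebraically free
$Y$ the existence of this group is [8, Theorem 3.8].

\num{2.4 Remark.} The proof also covers the power series of [8, 3.9]. Let
$\rho\ge\max_j\|Y_j\|$, and let $\mathcal B$ be the algebra of series
$\sum_wa_ww$ with $\sum_w|a_w|\sigma^{\deg w}<\infty$ for some $\sigma>\rho$.
Let $K=K^*\in\mathcal B^n$ be trace-preserving at $Y$. Then
$D_K\mathcal B\subset\mathcal B$, and (\ref{tp}) extends to $P\in\mathcal B$ by
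summing over monomials. Solve (\ref{ode}) in an open ball of radius greater
than $\rho$ on which $K$ is holomorphic, bounded and Lipschitz. The moments,
and hence the norms $\|Y_j(t)\|$, are constant as before. So the solution stays
away from the boundary of the ball and exists for all $t$. The rest of the
proof is unchanged.

\section{Automorphic orbits}

\num{3.1} Let $(M,\tau)$ and $Y$ be as in 1.3. The tangent set $\TAO(Y)$
consists of the $L^2$-limits
\[
\xi=\lim_{k\to\infty}\mu_k^{-1}(\beta_k(Y)-Y),
\]
where the $\beta_k$ are $\tau$-preserving automorphisms of $M$ and the $\mu_k$
are nonzero reals tending to $0$. Requiring convergence in operator norm gives
the subset $\TAO_\infty(Y)$. The next statement and its proof are from
[8, 4.3].

\num{3.2 Proposition.} $\TAO(Y)\subset\NN_h(Y)$.

\pf Let $\xi$ be as in 3.1; it is clearly selfadjoint. The tuples
$Z_k=\beta_k(Y)-Y$ are bounded in operator norm and are $O(|\mu_k|)$ in $L^2$.
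In the expansion of $P(Y+Z_k)$, a term with at least two factors from $Z_k$
therefore has trace $O(\mu_k^2)$, by the Cauchy--Schwarz inequality. Thus
\[
0=\tau(P(Y+Z_k))-\tau(P(Y))
=\sum_j\tau\big(Z_{k,j}(\delta_jP)(Y)\big)+O(\mu_k^2).
\]
Divide by $\mu_k$ and let $k\to\infty$. \qed

\section{The semicircular case}

We use the notation of 1.4. Define a linear map $c$ on $\Cn$ by $c1=cX_i=0$
and, for monomials $w$,
\[
c(X_iwX_k)=\begin{cases}w&\mbox{if }i=k,\\0&\mbox{if }i\ne k.\end{cases}
\]
It lowers degrees, so $I-c$ is bijective.

\num{4.1 Lemma.} {\it On $\Cn$ we have} $s_j-d_j=(I-c)(\ell_j-r_j)$.

\pf From the definition, $c\ell_j=r_j^*$ and $cr_j=\ell_j^*$. So the right side
is $\ell_j-r_j-r_j^*+\ell_j^*$. \qed

\medskip
This yields [8, Theorem 7.4], which in our notation reads as follows.

\num{4.2 Theorem.} $\Gamma(\delta\Cn)=\delta\Cn$.

\pf For $K\in\Vect\Cn$, (\ref{lr}) and Lemma 4.1 give
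\[
\Gamma\theta K=\sum_j(s_j-d_j)\Gamma K_j=(I-c)\,\theta\Gamma K .
\]
Since $\Gamma$ and $I-c$ are injective, $\theta K=0$ if and only if
$\theta\Gamma K=0$. Since $\Gamma$ is also surjective, it maps $\Ker\theta$
onto itself. By 1.2, $\Ker\theta=\delta\Cn$. \qed

\num{4.3} Let $\Vect\C^{sa}\langle s\rangle=\{K(s)\mid K=K^*\in\Vect\Cn\}$ be
the space of selfadjoint $n$-tuples of polynomials in $s$. Let
$\Vect\C^{sa}\langle s\mid\tau\rangle$ be its intersection with $\NN(s)$, that
is, the set of those $K(s)$ for which $K$ is trace-preserving.

\bigskip\noindent{\bf Corollary.} {\it $\Vect\C^{sa}\langle s\mid\tau\rangle$ is
$L^2$-dense in $\NN_h(s)$.}

\pf In $\mathcal T(\C^n)^n$, the space $\NN(s)$ is the orthogonal complement of
$\Gamma(\delta\Cn)$, which is graded by 4.2 and 1.2. So if $\xi\in\NN(s)$, the
sum of its homogeneous components of degree at most $m$ is again in $\NN(s)$.
As $\Gamma$ is surjective, this sum is $K^{(m)}(s)$ for some
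$K^{(m)}\in\Vect\Cn$, and $K^{(m)}(s)\to\xi$ in $L^2$. If $\xi=\xi^*$, the
tuples $\frac12(K^{(m)}(s)+K^{(m)}(s)^*)$ belong to
$\Vect\C^{sa}\langle s\mid\tau\rangle$ and also converge to $\xi$. \qed

\num{4.4} We can now prove [8, Theorem 7.12].

\bigskip\noindent{\bf Theorem.} {\it Let $s=(s_1,\dots,s_n)$ be a semicircular
system and let $M=W^*(s)$. Then
\[
\TAO_\infty(s)\cap\Vect\C^{sa}\langle s\rangle
=\Vect\C^{sa}\langle s\mid\tau\rangle ,
\]
and this space is dense in
$\NN_h(s)=(\delta\C^\perp_{\langle n\rangle})(s)$. For every $K(s)$ in this
space, $D_K^\varepsilon$ exponentiates to a one-parameter group
$\exp(tD_K^\varepsilon)$ of trace-preserving automorphisms of $M$, which leaves
$C^*(s)$ invariant.}

\pf Let $K=K^*$ be trace-preserving at $s$. Theorem 2.3 gives the group
$\alpha_t=\exp(tD_K^\varepsilon)$ and the invariance of $C^*(s)$. By 2.3 b),
$t^{-1}(\alpha_t(s)-s)\to K(s)$ in norm as $t\to0$, so
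$K(s)\in\TAO_\infty(s)$. The opposite inclusion follows from Proposition 3.2.
Density is Corollary 4.3. \qed

\num{4.5 Remarks.} a) A diagonal argument shows that $\TAO(s)$ is closed in
$L^2$. So 3.2 and 4.4 give $\TAO(s)=\NN_h(s)$.

b) The explicit description in [8, Theorem 7.5] also follows. By 4.2 and 1.2,
$\NN(s)=(\Ker\theta)^\perp$. By finite-dimensional linear algebra, its part of
degree $k$ consists of the tuples
\[
\theta^*Q=\big((\ell_j^*-r_j^*)Q\big)_{1\le j\le n},\qquad
Q\mbox{ homogeneous of degree }k+1 .
\]
Hence $\NN(s)$ is the closure of $\theta^*\mathcal T(\C^n)$. The closure is
omitted in [8], but it is needed when $n\ge2$. Indeed $\theta=(I-R)V$ with $V$
unitary, and $R$ has the eigenvalue $e^{2\pi i/k}$ on the span of the rotations
of $X_1X_2^{k-1}$. So the nonzero singular values of $\theta$ accumulate at
$0$.

\bigskip\bigskip
\begin{center}{\bf References}\end{center}
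\begin{description}
\item{[1]} J.~Dieudonn\'e, {\it Foundations of Modern Analysis}. (Academic
Press, 1960).

\item{[2]} H.~Ito and A.~Miyagawa, A note on free divergence-free vector
fields. arXiv:2311.15550 (2023).

\item{[3]} J.~A.~Mingo and R.~Speicher, Second order freeness and fluctuations
of random matrices: I. Gaussian and Wishart matrices and cyclic Fock spaces.
{\it J. Funct. Anal.} {\bf 235} (2006), 226--270.

\item{[4]} OpenAI, An isomorphism of the free group factors. Preprint,
github.com/openai/math (September 2026).

\item{[5]} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics,
I: Functional Analysis}. (Academic Press, 1972).

\item{[6]} D.~Shlyakhtenko, On the isomorphism of semicircular algebras.
arXiv:2610.19590 (2026).

\item{[7]} D.~Voiculescu, A note on cyclic gradients. {\it Indiana Univ. Math.
J.} {\bf 49} (2000), 837--841.

\item{[8]} D.~Voiculescu, Cyclomorphy. {\it Int. Math. Res. Not.} (2002),
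no.~6, 299--332. Numbering as in arXiv:math/0105096.

\item{[9]} D.~Voiculescu, A hydrodynamic exercise in free probability: setting
up free Euler equations. arXiv:1902.02442 (2019).

\item{[10]} D.~Voiculescu, K.~J.~Dykema and A.~Nica, {\it Free Random
Variables}, CRM Monograph Series vol.~1. (AMS, Providence, RI, 1992).
\end{description}
\end{document}
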